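\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\im}{\operatorname{Im}}

\title{Transmission eigenvalues without a sign condition on the contrast: discreteness, limiting absorption and homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the transmission eigenvalues of a scatterer whose contrast may change sign up to the boundary. For every bounded measurable refractive index on a planar Lipschitz domain, we prove that they are discrete for almost every value of the background index. As absorption tends to zero, the transmission eigenvalues converge to a discrete set which obeys Weyl's law. For periodic media this set converges to the homogenized spectrum, in measure with respect to the background index, and we find its first order correction. In three dimensions, discreteness, limiting absorption and Weyl's law hold for almost every background for composites with finitely many phases of finite perimeter. For general bounded indices, we show that both the discreteness theorem and the homogenization theorem are false in three dimensions.
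\end{abstract}

\section{Introduction}
Many reconstruction methods in inverse scattering are justified only at frequencies that are not transmission eigenvalues, while others use these eigenvalues as data \cite{CCH}. Both uses presuppose that the eigenvalues form a discrete set. The second also requires them to depend on the medium in a controlled way. These two properties are known under a sign condition on the contrast. The condition excludes a composite whose surface exposes one material that is faster than the background and one that is slower.

To be specific, let a medium of refractive index $n(x)$ occupy a bounded domain $D\subset\R^d$, $d=2,3$, in a background of constant index $s>0$. A number $\tau\ne0$ is a transmission eigenvalue if there is a nontrivial pair $w,v\in L^2(D)$ with
\begin{equation}\label{tep}
\left\{
\begin{array}{ll}
\Delta w+\tau n(x)w=0&\text{in }D,\\
\Delta v+\tau s\,v=0&\text{in }D,\\
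w-v\in H^2_0(D).&
\end{array}\right.
\end{equation}
This is the usual problem for the relative index $n/s$ at the wave number $k=\sqrt{\tau s}$. When $n-s$ has one sign in $D$, discreteness goes back to \cite{CKP}, and there are infinitely many real eigenvalues \cite{CGH}. Sylvester \cite{Sy} showed that for discreteness one sign near $\partial D$ is enough; see also \cite{Ki}, and \cite{SS} for positive contrasts that degenerate at the boundary. Weyl asymptotics have been obtained for regular media with $n\neq s$ on $\partial D$ \cite{NN,Vo}. If the contrast changes sign on $\partial D$, interior transmission problems can lose the Fredholm property \cite{BC,Ch}, on which these arguments rest. The recent survey \cite[Section 2.2]{CV} lists the spectrum in the absence of sign conditions as a long standing open problem. The theory for periodic media $n(x/\epsilon)$ has the same restriction. The convergence theorem of Cakoni, Haddar and Harris \cite{CHH} and the first order expansion of Cakoni and Moskow \cite{CM}, which is our starting point, both assume one sign throughout $D$.

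\medskip
\noindent
In this work we remove the sign condition, at the price of excluding a null set of background indices. Let $d=2$ and let $n$ be any bounded measurable index. We prove that for almost every $s$ the transmission eigenvalues are discrete and have finite multiplicity (Theorem \ref{thm:disc}). Moreover, the eigenvalues for the absorbing background $s+i\eta$ converge as $\eta\downarrow0$ to a discrete set $\Lambda(s)$. This set contains the transmission eigenvalues, coincides with them under Sylvester's condition, and obeys Weyl's law (Theorem \ref{thm:weyl}). In three dimensions the same holds in smooth domains if, near the boundary, $n$ has bounded variation and $|n-s|$ is bounded below. The sign of $n-s$ is again arbitrary.

For oscillating planar media, we show that $\Lambda_\epsilon(s)$ converges to the homogenized spectrum in measure with respect to $s$ (Theorem \ref{thm:hom}). In the periodic case we obtain the rate $O(\epsilon)$ and a correction formula (Theorem \ref{thm:exp}). Convergence in measure is the correct notion, since pointwise convergence can fail at every $s$ in an interval. Three dimensions turn out to be critical. The homogenized eigenvalues of a periodic composite are still approximated (Theorem \ref{thm:3d}). However, oscillating media can have additional real eigenvalues that do not disappear, and there is a bounded index on the ball for which Theorem \ref{thm:disc} fails on a set of $s$ of positive measure (Theorem \ref{thm:counter}).

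\medskip
\noindent
Our approach does not divide by the contrast, as the fourth order formulation does. We write \eqref{tep} as a linear eigenvalue problem whose only singular ingredient is the resolvent $(T-s)^{-1}$ of a self-adjoint Toeplitz operator on harmonic functions. (Projections onto spaces of solutions were already used in \cite{CKP}.) Hardy's inequality places a factor $\operatorname{dist}(x,\partial D)$ on each side of this resolvent, and in the plane this factor is a Hilbert--Schmidt operator on harmonic functions. We can then apply the theorem of de Branges and of Birman and Entina on boundary values of resolvents \cite{dB,BE}. Its quantitative form is used here much as in the theory of random operators \cite{AENSS}. The part of the spectrum of $T$ created by the microstructure is analogous to the boundary layer spectra in \cite{AC,BDT}.

\section{Description of problem}
Throughout, $D$ is a bounded Lipschitz domain, and $n\in L^\infty(D)$ is real and bounded below by a positive constant. We allow $s$ in \eqref{tep} to be replaced by any $z\in\C\setminus\{0\}$, and then speak of the transmission eigenvalues of $(n,z)$. We set
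$$\delta(x)=\operatorname{dist}(x,\partial D),\qquad D_t=\{x\in D:\ \delta(x)<t\}.$$
The symbol $\|\cdot\|$ denotes the $L^2(D)$ norm or an operator norm. The singular values of a compact operator $A$ are $\sigma_j(A)$, the Schatten classes are $\Sch_p$, and $\|A\|_2$ is the Hilbert--Schmidt norm.

Let $\HH$ be the space of harmonic functions in $L^2(D)$ and $P$ the orthogonal projection onto it. The space $\Delta H^2_0(D)$ is closed in $L^2(D)$, so by Weyl's lemma it equals $\HH^\perp$. Let $G=(-\Delta)^{-1}:H^{-1}(D)\to H^1_0(D)$. For $f\in L^2(D)$ it follows that
\begin{equation}\label{clamped}
Gf\in H^2_0(D)\quad\Longleftrightarrow\quad Pf=0 .
\end{equation}
We define the bounded self-adjoint operator
$$T:\HH\to\HH,\qquad Th=P(nh),$$
and the space $X=H^1_0(D)\times H^1_0(D)$, with the Dirichlet inner product.

\begin{lemma}\label{lem:red}
Let $\tau,z\neq0$. A pair $(w,v)$ solves \eqref{tep} with background $z$ if and only if $w=h+a$ and $v=h+b$, where $h\in\HH$ and $(a,b)\in X$ satisfy
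\begin{equation}\label{system}
a=\tau G(nw),\qquad b=\tau zGv,\qquad (T-z)h=-P(na-zb).
\end{equation}
The map $(w,v)\mapsto(a,b)$ is injective on solutions.
\end{lemma}
\begin{proof}
Given a solution, define $a,b$ by the first two equations. The functions $w-a$ and $v-b$ are harmonic and differ by an element of $H^1_0(D)$, so they equal the same $h\in\HH$. Now $w-v=\tau G(nw-zv)$. By \eqref{clamped} this lies in $H^2_0(D)$ exactly when $P(nw-zv)=0$, which is the third equation. The converse follows by reversing these steps. If $a=b=0$, then $nw=zv=0$.
\end{proof}

\noindent
By Hardy's inequality, division by $\delta$ is bounded from $H^1_0(D)$ to $L^2(D)$, and by duality from $L^2(D)$ to $H^{-1}(D)$. Hence the formulas
$$\mathbb D(z)(a,b)=(G(na),zGb),\quad \mathbb V(z)(a,b)=\frac{na-zb}{\delta},\quad
\mathbb U(z)f=\Big(G\frac{nf}{\delta},\,zG\frac f\delta\Big)$$
define bounded operators $X\to X$, $X\to L^2(D)$ and $L^2(D)\to X$, affine in $z$. If $z\notin\spec T$ we can eliminate $h$ from \eqref{system}. The result is $(a,b)=\tau\K(z)(a,b)$, where
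\begin{equation}\label{K}
\K(z)=\mathbb D(z)-\mathbb U(z)F(z)\mathbb V(z),\qquad F(z)=\delta\,(T-z)^{-1}P\,\delta .
\end{equation}
The operator $\K(z)$ is compact by Lemma \ref{lem:sv} below. Thus for $z\notin\spec T$, and in particular for non-real $z$, the transmission eigenvalues are the characteristic values of $\K(z)$, that is, the reciprocals of its nonzero eigenvalues. We count them with algebraic multiplicity. If compact operators converge in norm, their characteristic values converge on bounded sets, with multiplicity \cite{GK1}. Convergence of spectra is always meant in this sense.

When $n-s$ changes sign on $\partial D$, the point $s$ may lie in the essential spectrum of $T$. We will nevertheless define $\K$ at almost every point of an open set $\mathcal I$, in each of the following two cases.
\begin{itemize}
\item[(A)] $d=2$, with no further assumption, and $\mathcal I=(0,\infty)$.
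\item[(B)] $d=3$, $\partial D$ is $C^\infty$, $n\in BV(D_t)$ for some $t>0$, and $\mathcal I$ is the set of $s>0$ outside the essential range of $n|_{D_t}$.
\end{itemize}
For a composite made of finitely many homogeneous phases of finite perimeter, the set $\mathcal I$ in (B) omits only finitely many positive numbers.

\section{Operator convergence: the limit of vanishing absorption}
\subsection{Boundary values of resolvents}
Let $A$ be a Hilbert--Schmidt operator from $\HH$ to a Hilbert space, and put $\Gamma(z)=A(T-z)^{-1}A^*$. The theorem of de Branges and Birman--Entina states that
$$\Gamma(s+i0)=\lim_{\eta\downarrow0}\Gamma(s+i\eta)$$
exists in the Hilbert--Schmidt norm for almost every $s\in\R$. It holds for any self-adjoint $T$; see \cite{dB,BE} and \cite[Section 6.1]{Ya}. The following bounds are also classical in substance \cite{Na,AENSS}, and we include the short proof.

\begin{lemma}\label{lem:weak}
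For every $\lambda>0$,
\begin{equation}\label{count}
\int_\R\#\{j:\sigma_j(\Gamma(s+i0))>\lambda\}\,ds\le \frac{10\|A\|_2^2}{\lambda}.
\end{equation}
If $A_1,A_2$ are Hilbert--Schmidt, then $A_1(T-s-i0)^{-1}A_2^*$ exists for almost every $s$, and
\begin{equation}\label{weak}
\big|\{s:\|A_1(T-s-i0)^{-1}A_2^*\|_2>\lambda\}\big|\le\frac{20\|A_1\|_2\|A_2\|_2}{\lambda}.
\end{equation}
\end{lemma}
\begin{proof}
For $\im z>0$ the operator $\Gamma(z)$ is of trace class and $\im\Gamma(z)\ge0$. Hence $(I-i\Gamma/\lambda)^*(I-i\Gamma/\lambda)\ge I+\Gamma^*\Gamma/\lambda^2$, and
$$U(z):=\log|\det(I-i\Gamma(z)/\lambda)|\ge\tfrac12\sum_j\log\big(1+\sigma_j(\Gamma(z))^2/\lambda^2\big)\geq 0.$$
The function $U$ is harmonic, and $U(iy)\le\|A\|_2^2/(\lambda y)$. It is therefore the Poisson integral of a positive measure of mass at most $\pi\|A\|_2^2/\lambda$. Integrating along horizontal lines and using Fatou's lemma, we get
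$$\int_\R\sum_j\log\big(1+\sigma_j(\Gamma(s+i0))^2/\lambda^2\big)\,ds\le 2\pi\|A\|_2^2/\lambda .$$
Since $2\pi/\log2<10$, this gives \eqref{count}. The integrand is at least $\log(1+\|\Gamma\|_2^2/\lambda^2)$, so the right hand side of \eqref{count} also bounds the measure of $\{\|\Gamma\|_2>\lambda\}$. For \eqref{weak}, apply this to $Ah=(cA_1h,c^{-1}A_2h)$ with $c^2=\|A_2\|_2/\|A_1\|_2$.
\end{proof}

\subsection{Norm estimates}
\begin{lemma}\label{lem:sv}
We have $\sigma_j(\delta P)\le Cj^{-1/(d-1)}$. In particular, $\delta P$ is Hilbert--Schmidt if $d=2$.
\end{lemma}
\begin{proof}
Decompose $D$ into Whitney cubes $Q$ of side $l_Q$, with concentric dilates $Q^*\subset D$ of bounded overlap. There are $O(2^{i(d-1)})$ cubes of side $2^{-i}$. By interior estimates and scaling, restriction of harmonic functions from $L^2(Q^*)$ to $L^2(Q)$ has singular values $O(j^{-2})$, uniformly in $Q$. Let $0<\lambda<1$. If $l_Q>\lambda$, then $C(l_Q/\lambda)^{1/2}$ linear conditions on $h\in\HH$ ensure that $l_Q\|h\|_{L^2(Q)}\le\lambda\|h\|_{L^2(Q^*)}$. For the remaining cubes this inequality is automatic. Thus $\|\delta h\|\le C\lambda\|h\|$ on a subspace of codimension at most
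$$C\sum_{2^{-i}>\lambda}2^{i(d-1)}(2^{-i}/\lambda)^{1/2}\le C\lambda^{1-d},$$
and the min-max principle gives the result.
\end{proof}

\noindent
For $d=3$ this bound misses the Hilbert--Schmidt class by a logarithm, which we recover by localizing in the spectrum of $T$. Let $P_y\in\HH$ be the reproducing kernel, so that $h(y)=(h,P_y)$. By the mean value property $P_y=P\varphi_y$, where $\varphi_y$ is a radial mollifier centered at $y$ of radius $\delta(y)/2$. Hence $\|P_y\|^2\le C\delta(y)^{-d}$. For a bounded self-adjoint operator $E$ on $\HH$, summing over an orthonormal basis gives
\begin{equation}\label{HS}
\|\delta E\|_2^2=\int_D\delta(y)^2\|EP_y\|^2\,dy .
\end{equation}

\begin{lemma}\label{lem:local}
Let $d=3$ and let $\partial D$ be $C^\infty$. Let $\psi:\R\to[0,1]$ be continuous, with support at distance at least $\gamma>0$ from the essential range of $n|_{D_t}$. If $t$ is small, depending on $D$, then
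$$\int_{D_t}\delta(y)^2\|\psi(T)P_y\|^2dy\le C\big(1+|\nabla n|(D_{2t})\big).$$
Here $|\nabla n|$ is the total variation measure, and $C$ depends only on $D$, $\gamma$ and $\|n\|_\infty$.
\end{lemma}
\begin{proof}
For almost every $y\in D_t$, the spectral theorem gives
$$\gamma\|\psi(T)P_y\|\le\|(T-n(y))P_y\|\le\|(n-n(y))P_y\|.$$
In a smooth domain, $|P_y(x)|\le C(\delta(x)+\delta(y)+|x-y|)^{-d}$ by the theorem of Kang and Koo \cite{KK}. Since $|n(x)-n(y)|^2\le2\|n\|_\infty|n(x)-n(y)|$, the claim follows from Lemma \ref{lem:BV} in the Appendix.
\end{proof}

\begin{proposition}\label{prop:lap}
Assume (A) or (B). For almost every $s\in\mathcal I$, the limit $F(s+i0)$ exists in operator norm and belongs to $\Sch_p$ for every $p>(d-1)/2$.
\end{proposition}
\begin{proof}
Let $I\subset\mathcal I$ be a compact interval. Choose a continuous $\psi:\R\to[0,1]$ that is compactly supported in $\mathcal I$ and equal to one near $I$. The operator $A=\delta\psi(T)$ is Hilbert--Schmidt, by Lemma \ref{lem:sv} in case (A), and by \eqref{HS} and Lemma \ref{lem:local} in case (B). Write
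\begin{equation}\label{split}
F(z)=A(T-z)^{-1}A^*+\delta\,g_z(T)P\,\delta,\qquad g_z(x)=\frac{1-\psi(x)^2}{x-z}.
\end{equation}
The second term is norm continuous in $z$ up to $I$, and has singular values $O(j^{-2/(d-1)})$. The first term, $\Gamma(z)$, has boundary values almost everywhere.

Let $N(s,\lambda)$ be the integrand in \eqref{count}. We claim that $\int_IN(s,\lambda)\,ds\le C\lambda^{-(d-1)/2}$ for $\lambda<1$. For $d=3$ this is \eqref{count}. For $d=2$, Lemma \ref{lem:sv} gives $A=A'+A''$, where $A'$ has rank $O(\lambda^{-1/2})$ and $\|A''\|_2^2\le C\lambda^{1/2}$. Replacing $A$ by $A''$ changes $\Gamma$ by an operator of rank $O(\lambda^{-1/2})$, so the claim follows from \eqref{count} for $A''$. Consequently $\int_0^1\lambda^{p-1}N(s,\lambda)\,d\lambda<\infty$ for almost every $s\in I$ when $p>(d-1)/2$. This means that $\Gamma(s+i0)\in\Sch_p$.
\end{proof}

\section{Discreteness and distribution of the eigenvalues}
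For $s$ as in Proposition \ref{prop:lap}, the operators $\K(s+i\eta)$ converge in norm to the compact operator
$$\K(s+i0)=\mathbb D(s)-\mathbb U(s)F(s+i0)\mathbb V(s).$$
We denote its characteristic values, with multiplicity, by $\Lambda(s)$, and call them \emph{transmission resonances}.

\begin{theorem}\label{thm:disc}
Assume (A) or (B). For almost every $s\in\mathcal I$ the following hold.
\begin{enumerate}
\item[(i)] The transmission eigenvalues of $(n,s)$ have no accumulation point in $\C$, and their eigenspaces are finite dimensional.
\item[(ii)] As $\eta\downarrow0$, the transmission eigenvalues of $(n,s+i\eta)$ converge to the discrete set $\Lambda(s)$, which contains every transmission eigenvalue of $(n,s)$.
\item[(iii)] If $n-s$ is uniformly positive or uniformly negative near $\partial D$, then $\Lambda(s)$ is exactly the set of transmission eigenvalues of $(n,s)$.
\end{enumerate}
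\end{theorem}
\begin{proof}
Let $s$ be as in Proposition \ref{prop:lap}, and not one of the countably many eigenvalues of $T$. By the spectral theorem,
\begin{equation}\label{strong}
(T-s-i\eta)^{-1}(T-s)\to I\quad\text{strongly as }\eta\downarrow0.
\end{equation}
Let $(w,v)$ solve \eqref{tep}, and decompose it as in Lemma \ref{lem:red}. The last equation of \eqref{system} reads $(T-s)h=-P\delta\,\mathbb V(s)(a,b)$. Applying $\delta(T-s-i\eta)^{-1}$ and letting $\eta\downarrow0$, we obtain
$$\delta h=-F(s+i0)\mathbb V(s)(a,b).$$
The first two equations of \eqref{system} then become $(a,b)=\tau\K(s+i0)(a,b)$. Thus the eigenspace of $\tau$ embeds in $\ker(I-\tau\K(s+i0))$. Statement (i) follows from compactness, and (ii) from the norm convergence of $\K(s+i\eta)$.

Restriction of harmonic functions to a compact subset of $D$ is a compact operator. Under the hypothesis of (iii), $T-s$ is therefore a compact perturbation of an invertible operator. It is injective, hence invertible, and (iii) follows from Lemma \ref{lem:red}.
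\end{proof}

\noindent
If $\R^d\setminus\overline D$ is connected, the far field operator is injective with dense range away from transmission eigenvalues \cite{CCH}. Returning to a background of index one, we have the following consequence.

\begin{corollary}
Let $D\subset\R^2$ be a bounded Lipschitz domain with connected exterior, and let $n$ be any bounded measurable index on $D$. For almost every $\lambda>0$, the medium with index $\lambda n$ in $D$ and $1$ outside has an at most discrete set of non-scattering wave numbers. Its far field operator is injective with dense range outside a discrete set of wave numbers.
\end{corollary}

\noindent
The resonances are distributed like the eigenvalues in the classical theory.

\begin{theorem}\label{thm:weyl}
Assume (A) or (B), and let $\omega_d$ be the volume of the unit ball. For almost every $s\in\mathcal I$,
$$\#\{\tau\in\Lambda(s):|\tau|\le R\}\sim\frac{\omega_dR^{d/2}}{(2\pi)^d}\int_D\big(n^{d/2}+s^{d/2}\big)\,dx\qquad\text{as }R\to\infty.$$
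Moreover, $\sum_{\tau\in\Lambda(s)}|\im\tau^{-1/2}|^q<\infty$ for every $q>d-1$. In particular, the resonances outside any sector around the positive axis have density zero.
\end{theorem}
\begin{proof}
The operator $\mathbb D(s)$ is self-adjoint and positive on $X$. Its characteristic values are the Dirichlet eigenvalues of $-\Delta a=\tau na$ and $-\Delta b=\tau sb$. These have the stated asymptotics for bounded measurable $n$ \cite{BS}. By Proposition \ref{prop:lap}, $\K(s+i0)-\mathbb D(s)\in\Sch_{q/2}$ for $d-1<q<d$. Now apply Lemma \ref{lem:weyl} in the Appendix.
\end{proof}

\begin{remark}
The limit from the lower half plane gives the complex conjugate of $\Lambda(s)$. When $s$ is in the essential spectrum of $T$, the construction provides for each resonance a pair with $\delta w,\delta v\in L^2(D)$. We do not claim that this pair is square integrable, and Theorem \ref{thm:weyl} then counts resonances rather than eigenvalues.
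\end{remark}

\section{Homogenization and eigenvalue expansions}
Let $n_\epsilon$ be a family of indices, bounded above and below by fixed positive constants, which converges weak-$*$ to $n_0$. A subscript $\epsilon$ or $0$ marks the corresponding objects. If $n_0=\overline n$ is constant, as for periodic or ergodic random media, then $\spec T_0=\{\overline n\}$.

\begin{theorem}\label{thm:hom}
Let $d=2$, and let $I\subset(0,\infty)\setminus\spec T_0$ be a compact interval. Then
$$\|\K_\epsilon(s+i0)-\K_0(s)\|\to0\quad\text{in measure on }I.$$
Hence every sequence $\epsilon\to0$ has a subsequence along which, for almost every $s\in I$, the set $\Lambda_\epsilon(s)$ converges to the transmission eigenvalues of $(n_0,s)$.
\end{theorem}
\begin{proof}
If $f\in L^2(D)$ has compact support, then $n_\epsilon f/\delta$ converges weakly in $L^2(D)$. The operators $P\delta$ and $G:L^2(D)\to H^1_0(D)$ are compact. By density, $Pn_\epsilon$, $T_\epsilon$, $\mathbb U_\epsilon(s)$ and $\mathbb V_\epsilon(s)^*$ therefore converge strongly to their counterparts for $n_0$. Since $H^1_0(D)$ embeds compactly in $L^2(D)$, we also have $\mathbb D_\epsilon(s)\to\mathbb D_0(s)$ in norm.

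We use \eqref{split} with a function $\psi$ that vanishes on $\spec T_0$. This gives $\K_\epsilon(s+i0)=\K_\epsilon'(s)+\mathbb E_\epsilon(s)$, where
\begin{equation}\label{E}
\K'_\epsilon=\mathbb D_\epsilon-\mathbb U_\epsilon\,\delta g_s(T_\epsilon)P\delta\,\mathbb V_\epsilon,\qquad
\mathbb E_\epsilon=-\mathbb U_\epsilon A_\epsilon(T_\epsilon-s-i0)^{-1}A_\epsilon^*\mathbb V_\epsilon,
\end{equation}
and $A_\epsilon=\delta\psi(T_\epsilon)$. Continuous functions of $T_\epsilon$ converge strongly, so $g_s(T_\epsilon)\to(T_0-s)^{-1}$ and $\psi(T_\epsilon)\to0$. Since $\delta P$ is compact, $\K'_\epsilon(s)\to\K_0(s)$ in norm for each $s\in I$. Up to this point the dimension has played no role. For $d=2$ the operator $\delta P$ is Hilbert--Schmidt, so $\|A_\epsilon\|_2\to0$. By \eqref{weak}, $\mathbb E_\epsilon\to0$ in measure.
\end{proof}

\noindent
For example, let $D$ be a square filled with whole cells of a homogeneous matrix, each containing the same arbitrary inclusion in its interior. By Theorem \ref{thm:disc}(iii), the conclusion then concerns the transmission eigenvalues themselves.

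We now specialize to $n_\epsilon=n(x/\epsilon)$, where $n$ is bounded and periodic with cell $Y=[0,1]^d$ and mean $\overline n$. We put $\widetilde n_\epsilon=n_\epsilon-\overline n$.

\begin{proposition}\label{prop:rate}
Let $d=2$, let $\partial D$ be $C^\infty$, and let $I\subset(0,\infty)\setminus\{\overline n\}$ be a compact interval. For $\epsilon<1/2$ and $\lambda>0$,
$$\big|\{s\in I:\|\K_\epsilon(s+i0)-\K_0(s)\|>\lambda\}\big|\le C\epsilon|\log\epsilon|/\lambda .$$
\end{proposition}
\begin{proof}
For $\Phi=(a,b)$ and $\Psi=(a',b')$ in $X$, define the bilinear form and the operator
$$[\Phi,\Psi]=\int_D(\nabla a\cdot\nabla a'-\nabla b\cdot\nabla b'),\qquad \mathbb Q_\epsilon\Phi=P(n_\epsilon a-sb).$$
The supremum of $|[\Phi,\Psi]|$ over unit vectors $\Psi$ is $\|\Phi\|_X$. With $R_\eta=(T_\epsilon-s-i\eta)^{-1}$, formula \eqref{K} gives
\begin{equation}\label{form}
[\K_\epsilon(s+i0)\Phi,\Psi]=\int_D(n_\epsilon aa'-sbb')-\lim_{\eta\downarrow0}\int_D(R_\eta\mathbb Q_\epsilon\Phi)\,\mathbb Q_\epsilon\Psi .
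\end{equation}
Set $S=T_\epsilon-\overline n$ and $c=(\overline n-s-i\eta)^{-1}$, and insert the identity
$$R_\eta=c-c^2S+c^2SR_\eta S.$$
By Lemma \ref{lem:osc} in the Appendix, $\|\mathbb Q_\epsilon-\mathbb Q_0\|\le C\epsilon$ and $\mathbb Q_0$ is bounded from $X$ to $H^1(D)$. By the same lemma, $\int\widetilde n_\epsilon aa'$ and $\int\widetilde n_\epsilon\,\mathbb Q_0\Phi\,\mathbb Q_0\Psi$ are $O(\epsilon)$ for unit vectors $\Phi,\Psi$. In the remaining term we write $\mathbb Q_\epsilon=P\delta\mathbb V_\epsilon$. This yields
$$\|\K_\epsilon(s+i0)-\K_0(s)\|\le C\epsilon+C\|(\delta S)(T_\epsilon-s-i0)^{-1}(\delta S)^*\|.$$
By \eqref{HS} and \eqref{osc3}, $\|\delta S\|_2^2\le C\int_D\min(1,\epsilon/\delta)\le C\epsilon|\log\epsilon|$. The result follows from \eqref{weak}.
\end{proof}

\noindent
Given a homogenized eigenpair $(w_0,v_0)$, the role of the boundary corrector of \cite{CM} is taken by the harmonic function
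$$\theta_\epsilon^\eta=-(T_\epsilon-s-i\eta)^{-1}P(\widetilde n_\epsilon w_0).$$

\begin{theorem}\label{thm:exp}
In the setting of Proposition \ref{prop:rate}, let $\tau_0=\tau_0(s)$ be a simple transmission eigenvalue of $(\overline n,s)$, continuous in $s\in I$, with eigenpair $(w_0,v_0)$. Let $M\ge1$. For all sufficiently small $\epsilon$, and all $s\in I$ outside a set of measure at most $C/M$ which depends on $\epsilon$, there is exactly one $\tau_\epsilon\in\Lambda_\epsilon(s)$ near $\tau_0$. It satisfies $|\tau_\epsilon-\tau_0|\le CM\epsilon$ and
\begin{equation}\label{expansion}
\tau_\epsilon=\tau_0-\tau_0\,\frac{\lim_{\eta\downarrow0}\int_D\widetilde n_\epsilon w_0(w_0+\theta^\eta_\epsilon)\,dx}{\int_D(\overline nw_0^2-sv_0^2)\,dx}+O\big(M^2\epsilon^2|\log\epsilon|^2\big).
\end{equation}
The constants are independent of $M$, $s$ and $\epsilon$.
\end{theorem}
\begin{proof}
Write $w_0=h_0+a_0$ and $v_0=h_0+b_0$ as in Lemma \ref{lem:red}, and normalize $\Phi=(a_0,b_0)$ in $X$. By \eqref{form}, $\K_0$ is symmetric for $[\cdot,\cdot]$, so $[\,\cdot\,,\Phi]$ is a left eigenvector. Since $\tau_0$ is simple and $I$ is compact, $|[\Phi,\Phi]|$ is bounded below. Using $P(\overline nw_0-sv_0)=0$, we find
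$$[\Phi,\Phi]=\tau_0\int_D(\overline nw_0a_0-sv_0b_0)=\tau_0\int_D(\overline nw_0^2-sv_0^2).$$
Outside a set of measure $C/M$ we have $\|\K_\epsilon-\K_0\|\le M\epsilon|\log\epsilon|$. There, the perturbation formula for a simple eigenvalue gives
$$\frac1{\tau_\epsilon}-\frac1{\tau_0}=\frac{[(\K_\epsilon-\K_0)\Phi,\Phi]}{[\Phi,\Phi]}+O(\|\K_\epsilon-\K_0\|^2).$$
Put $f=P(\widetilde n_\epsilon w_0)$. Then $\mathbb Q_\epsilon\Phi=f-(T_\epsilon-s)h_0$ and $\mathbb Q_0\Phi=-(\overline n-s)h_0$. From \eqref{form} and \eqref{strong},
$$[(\K_\epsilon-\K_0)\Phi,\Phi]=\int_D\widetilde n_\epsilon(a_0^2+2w_0h_0-h_0^2)-\lim_{\eta\downarrow0}\int_D(R_\eta f)f .$$
Since $a_0^2+2w_0h_0-h_0^2=w_0^2$, this proves \eqref{expansion}.

It remains to show that the numerator is $O(M\epsilon)$. The function $u=w_0-v_0\in H^2_0(D)$ solves $(\Delta+\tau_0\overline n)(\Delta+\tau_0s)u=0$, and $\tau_0(s-\overline n)w_0=(\Delta+\tau_0s)u$. By elliptic regularity, $w_0$ is bounded in $H^3(D)$ uniformly in $s$. Hence $\int\widetilde n_\epsilon w_0^2=O(\epsilon)$ by \eqref{osc1}. Next define $A^*:H^3(D)\to\HH$ by $A^*g=P(\widetilde n_\epsilon g)$. This operator does not depend on $s$. The embedding of $H^3(D)$ in $H^1(D)$ is Hilbert--Schmidt, so $\|A\|_2^2\le C\epsilon$ by \eqref{osc2}. By \eqref{weak}, $\|A(T_\epsilon-s-i0)^{-1}A^*\|\le M\epsilon$ outside a further set of measure $C/M$. This bounds the limit of $\int(R_\eta f)f=(AR_\eta A^*w_0,\overline{w_0})_{H^3}$.
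\end{proof}

\noindent
An exceptional set that depends on $\epsilon$ cannot be avoided in Theorem \ref{thm:hom}. In the unit ball of $\R^d$, with $r=|x|$, consider the concentric layers
$$\rho_\epsilon(r)=2-\cos(\epsilon^{-1}\log r),$$
which converge weak-$*$ to $2$. Direct integration gives
\begin{equation}\label{moments}
(2\ell+d)\int_0^1\rho_\epsilon(r)r^{2\ell+d-1}dr=\mu(\epsilon(2\ell+d)),\qquad \mu(\xi)=1+\frac1{1+\xi^2}.
\end{equation}

\begin{proposition}\label{prop:pointwise}
Let $D$ be the unit disk. For every $s\in(1,2)$ and every real $\tau\ne0$, there is a sequence $\epsilon\to0$ along which $\tau$ is a transmission eigenvalue of $(\rho_\epsilon,s)$.
\end{proposition}
\begin{proof}
The equation $\Delta w+\tau\rho_\epsilon w=0$ has the solution $r^\ell y(r)e^{i\ell\varphi}$, where
$$y(r)=1-\frac{\tau}{2\ell}\int_0^r\big(1-(t/r)^{2\ell}\big)\rho_\epsilon(t)y(t)\,t\,dt=1+O(1/\ell)$$
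uniformly in $\epsilon$. Let $y_0$ be the corresponding function for the index $s$. By Green's formula, the two solutions have proportional Cauchy data exactly when
$$(2\ell+2)\int_0^1(\rho_\epsilon-s)\,y\,y_0\,r^{2\ell+1}dr=\mu(\epsilon(2\ell+2))-s+O(1/\ell)$$
vanishes. This quantity is real and continuous in $\epsilon$. For each large $\ell$ it changes sign as $\epsilon(2\ell+2)$ crosses a fixed compact subinterval of $(0,\infty)$.
\end{proof}

\section{The three dimensional case}
For periodic composites in three dimensions, we can bound $\|A_\epsilon\|_2$ uniformly but cannot make it small. This still gives one half of Theorem \ref{thm:hom}.

\begin{theorem}\label{thm:3d}
Let $d=3$, let $\partial D$ be $C^\infty$, and let $n$ be periodic, bounded and locally of bounded variation. Let $I\subset(0,\infty)$ be a compact interval that avoids $\overline n$ and the essential range of $n$. Fix $R,\gamma>0$.
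\begin{enumerate}
\item[(i)] For $M\ge1$, small $\epsilon$, and $s\in I$ outside a set of measure $C/M$, the set $\Lambda_\epsilon(s)$ has at most $CM^2R^2$ points of modulus at most $R$.
\item[(ii)] For $s\in I$ outside a set whose measure tends to zero with $\epsilon$, each transmission eigenvalue of $(\overline n,s)$ of modulus at most $R$ and multiplicity $m$ has at least $m$ points of $\Lambda_\epsilon(s)$ within distance $\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use \eqref{E}, with $\psi$ supported away from $\overline n$ and the essential range of $n$. The set $D_{2\epsilon}$ meets $O(\epsilon^{-2})$ cells, each carrying variation $O(\epsilon^2)$. By Lemma \ref{lem:local}, the contribution of $D_\epsilon$ to \eqref{HS} with $E=\psi(T_\epsilon)$ is bounded. Elsewhere we use $\|\psi(T_\epsilon)P_y\|\le C\|(T_\epsilon-\overline n)P_y\|$ and \eqref{osc3}, which give the contribution $C\int_{\delta\ge\epsilon}\epsilon\delta^{-2}\le C$. Thus $\|A_\epsilon\|_2\le C$, and by \eqref{weak}, $\|\mathbb E_\epsilon(s)\|_2\le M$ outside a set of measure $C/M$. Also $\sigma_j(\K'_\epsilon)\le Cj^{-2/3}$, so $\K'_\epsilon(s)$ is bounded in $\Sch_2$ and converges there to $\K_0(s)$. Statement (i) now follows from Weyl's inequality $\sum|\tau|^{-2}\le\|\K_\epsilon\|_2^2$.

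For fixed $(a,b)\in X$, the vectors $\psi(T_\epsilon)P(n_\epsilon a)$ and $\psi(T_\epsilon)Pb$ tend to zero. By \eqref{weak} with $A_1=A_\epsilon$ and $A_2$ of rank one, $\mathbb E_\epsilon(s)(a,b)\to0$ in measure. From any sequence $\epsilon\to0$, extract a subsequence along which this holds for almost every $s$ and all $(a,b)$ in a countable dense set.

Fix such an $s$, and consider any further subsequence on which $\|\mathbb E_\epsilon(s)\|_2\le M$. Along it $\mathbb E_\epsilon\to0$ strongly, so $\mathbb E_\epsilon\K_0\to0$ in $\Sch_2$. Hence $I-\tau\K_\epsilon-(I-\tau\mathbb E_\epsilon)(I-\tau\K_0)\to0$ in $\Sch_2$. The regularized determinant is Lipschitz on bounded subsets of $\Sch_2$, and its product formula \cite[Chapter 9]{Si} gives
$${\det}_2(I-\tau\K_\epsilon)={\det}_2(I-\tau\K_0)\,\Big({\det}_2(I-\tau\mathbb E_\epsilon)\,e^{-\tau^2\operatorname{tr}\mathbb E_\epsilon\K_0}\Big)+o(1),$$
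locally uniformly in $\tau$. The functions in large parentheses form a normal family and equal one at $\tau=0$. By Hurwitz's theorem, the conclusion of (ii) holds at $s$ for all but finitely many of these $\epsilon$. So the measure of the exceptional set in (ii) has upper limit at most $C/M$, and $M$ is arbitrary.
\end{proof}

\noindent
We now show that Theorems \ref{thm:disc} and \ref{thm:hom} do not extend to general bounded indices in three dimensions. Let $D$ be the unit ball, let $I=[1.1,\,1.6]$, and consider
\begin{equation}\label{example}
n(x)=\rho(r)+\kappa(1-r^2)x_3^2,\qquad 1\le\rho\le3,
\end{equation}
where $\kappa>0$ is a small absolute constant. All of our operators preserve the $m$-th \emph{sector}, by which we mean the functions with azimuthal dependence $e^{im\varphi}$. For $m\ge0$, the harmonic functions in this sector have the orthonormal basis $e_\ell=\sqrt{2\ell+3}\,r^\ell Y_\ell^m$, $\ell\ge m$. We write $T^m$ and $\K^m$ for the restrictions to the sector.

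\begin{lemma}\label{lem:layer}
Let $\mathcal J\subset(0,\infty)$ be an open interval. There is $c_{\mathcal J}>0$ with the following property. If $r_0<1$, if $\epsilon$ is small enough depending on $r_0$ and $\mathcal J$, and if $\rho=\rho_\epsilon$ for $r>r_0$, then there is a subset of $I$ of measure at least $c_{\mathcal J}$ such that for each $s$ in it, and some $m$ between $1/(10\epsilon)$ and $1/\epsilon$, we have $s\notin\spec T^m$ and $\K^m(s)$ has a characteristic value in $\mathcal J$.
\end{lemma}
\begin{proof}
Consider the pairs $(\ell,m)$ with $1\le\epsilon(2\ell+3)\le2$ and $\ell/4\le m\le\ell/2$. There are at least $c\epsilon^{-2}$ of them. We have $T^m=\operatorname{diag}(\mu_{\ell'})+\kappa W$, where $\mu_{\ell'}=(\rho e_{\ell'},e_{\ell'})$ and
$$0\le W=P(1-r^2)x_3^2P\le P(1-r^2)P\le\frac2{2m+5}\le C\epsilon.$$
Up to an exponentially small error $O(r_0^{2m})$, the numbers $\mu_{\ell'}$ are given by \eqref{moments}. In particular $\mu_\ell$ is at distance at least $c\epsilon$ from all the others. For small $\kappa$, therefore, $T^m$ has a simple eigenvalue $s_{\ell m}=\mu_\ell+O(\kappa\epsilon)$ at distance at least $c\epsilon$ from the rest of its spectrum. Its unit eigenvector is $\phi=e_\ell+O(\kappa)$.

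We first show that these eigenvalues do not cluster. Recall that
$$\frac{x_3}{r}\,Y_\ell^m=c_{\ell+1}Y_{\ell+1}^m+c_\ell Y^m_{\ell-1},\qquad c_\ell=\Big(\frac{\ell^2-m^2}{4\ell^2-1}\Big)^{1/2}.$$
Put $\alpha=(1-m^2/\ell^2)/(4\ell)$ and $g=-4\epsilon\mu'(\epsilon(2\ell+3))$, both comparable to $\epsilon$. For $\ell'=\ell+2j$ with $|j|\le\ell/8$, we obtain
$$We_{\ell'}=\alpha(e_{\ell'-2}+2e_{\ell'}+e_{\ell'+2})+O(\epsilon^2(1+|j|)),\qquad \mu_{\ell'}=\mu_\ell-gj+O(\epsilon^2(1+j^2)).$$
To leading order this is the Wannier--Stark matrix, which is diagonalized by Bessel functions. Indeed, by the recurrence $J_{j-1}(x)+J_{j+1}(x)=2jJ_j(x)/x$ and the rapid decay of $J_j$ in $j$, the vector $\sum_{|j|\le\ell/8}J_j(2\kappa\alpha/g)e_{\ell+2j}$ is an approximate eigenvector with norm $1+o(1)$ and residual $O(\epsilon^2)$. It shows that
$$s_{\ell m}=\mu_\ell+\frac{\kappa}{2\ell}\Big(1-\frac{m^2}{\ell^2}\Big)+O(\epsilon^2).$$
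For distinct pairs $(\ell,m)$ the main terms differ by at least $c\kappa\epsilon^2$. So once $\kappa$ is fixed, any interval of length $\epsilon^2$ contains $s_{\ell m}$ for a bounded number of pairs.

Next we produce transmission eigenvalues. In the $m$-th sector, $\|a\|\le m^{-1}\|\nabla a\|$ and $\|\nabla Gf\|\le m^{-1}\|f\|$. For $0<|s-s_{\ell m}|\le C\epsilon^2$, the spectral gap then gives
\begin{equation}\label{rankone}
\K^m(s)(a,b)=\frac{(na-sb,\phi)}{s-s_{\ell m}}\,\big(G(n\phi),sG\phi\big)+O(\epsilon)\|(a,b)\|_X .
\end{equation}
The rank one term has norm $O(\epsilon^2/|s-s_{\ell m}|)$ and trace $(\gamma+O(\epsilon^4))/(s-s_{\ell m})$, where
$$\gamma=(G(n\phi),n\phi)-s_{\ell m}^2(G\phi,\phi)=O(\epsilon^2).$$
Replacing $n,\phi,s_{\ell m}$ by $\rho,e_\ell,\mu_\ell$ changes $\gamma$ by $O(\kappa\epsilon^2)$. Since $G\ge0$ and $Ge_\ell=(1-r^2)e_\ell/(4\ell+6)$,
$$(G(\rho e_\ell),\rho e_\ell)-\mu_\ell^2(Ge_\ell,e_\ell)\ge2\mu_\ell\big((\rho-\mu_\ell)e_\ell,Ge_\ell\big)=\frac{\mu_\ell(\mu_\ell-\mu_{\ell+1})}{2\ell+5}\ge c\epsilon^2 .$$
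We now fix $\kappa$ so small that $\gamma\geq c\epsilon^2/2$.

Let $\mathcal J'\subset\mathcal J$ be a compact interval of positive length, and take $s=s_{\ell m}+t\gamma$ with $t\in\mathcal J'$. By \eqref{rankone}, $\K^m(s)$ has exactly one characteristic value near $t$, and it equals $t+O(\epsilon)$. It is real, because $\K^m(s)$ commutes with complex conjugation of the coefficient of $e^{im\varphi}$. The intervals $s_{\ell m}+\gamma\mathcal J'$ lie in $I$, have length at least $c\epsilon^2$, and have bounded overlap. There are at least $c\epsilon^{-2}$ of them, so the measure of their union is bounded below.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $D$ be the unit ball of $\R^3$.
\begin{enumerate}
\item[(i)] Let $n_\epsilon$ be given by \eqref{example} with $\rho=\rho_\epsilon$. For every open interval $\mathcal J\subset(0,\infty)$, the set of $s\in I$ for which $(n_\epsilon,s)$ has a transmission eigenvalue in $\mathcal J$ has measure bounded below as $\epsilon\to0$. In particular, Theorem \ref{thm:hom} fails for $d=3$.
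\item[(ii)] There are a bounded measurable index $n\ge1$ and a set of $s$ of positive measure for which $(n,s)$ has infinitely many linearly independent eigenpairs with eigenvalues in the disk $B=\{|\tau-3/2|<1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim of (i) follows from Lemmas \ref{lem:layer} and \ref{lem:red}. The weak-$*$ limit satisfies $n_0\ge2$, so $I$ avoids $\spec T_0$ and $\K_0(s)$ is bounded on $I$. Thus an interval $\mathcal J$ close to zero contains no homogenized eigenvalue for any $s\in I$, which gives the second claim.

For (ii), note that for $\alpha\geq0$ the functions $\delta^\alpha e_\ell$ are orthogonal, with norms comparable to $(1+\ell)^{-\alpha}$. So within a single sector, $\delta P$ and $\delta^{3/4}P$ are Hilbert--Schmidt. Hence $\K^m(s+i0)$ exists for almost every $s$, and the proof of Theorem \ref{thm:hom} applies to $\K^m$.

We define $\rho$ inductively, with $\mathcal J=(1,2)$. Suppose that $\rho$ has been chosen on $[0,r_j]$. Continue it by $\rho_{\epsilon_j}$, with $\epsilon_j<1/j$ so small that Lemma \ref{lem:layer} applies. We can then choose $r_{j+1}\in((1+r_j)/2,1)$ with the following property. However $\rho$ is modified on $(r_{j+1},1)$ within the range $[1,3]$, there remains a set of $s\in I$ of measure at least $c_{\mathcal J}/2$ on which some $\K^m(s+i0)$ with $m\ge1/(10\epsilon_j)$ has a characteristic value in $B$. Otherwise, a sequence of modifications on shrinking shells would contradict Theorem \ref{thm:hom} in one of the finitely many sectors of Lemma \ref{lem:layer}. This completes the induction.

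For the resulting index, the points $s$ that belong to infinitely many of these sets have measure at least $c_{\mathcal J}/2$. For each of them, infinitely many sectors have a characteristic value in $B$. After removing a null set of $s$, we may assume that in every sector the operator
\begin{equation}\label{34}
\delta^{3/4}(T-s-i\eta)^{-1}P\delta^{3/4}
\end{equation}
converges in norm as $\eta\downarrow0$.

It remains to show that each characteristic value $\tau$ of $\K^m(s+i0)$ has a square integrable eigenpair. Take solutions of \eqref{system} in the $m$-th sector with $z=s+i\eta$, eigenvalue $\tau_\eta\to\tau$, and $\|(a,b)\|_X=1$. Below, $C$ may depend on $m$, $s$ and $\tau$, but not on $\eta$. By \eqref{34} and Hardy's inequality, $\|\delta h\|\le C$.

Let $L$ be the raising operator of angular momentum, a complex combination of generators of rotations. It commutes with $P$, $G$ and radial multipliers, and $|Ln|\le C\delta$. Differentiating \eqref{system} along rotations, which is legitimate because $T-z$ is invertible, we get $Lh\in\HH$ and
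$$(T-z)Lh=-P\big((Ln)(h+a)+nLa-zLb\big).$$
From $La=\tau_\eta GL(nw)$ and Hardy's inequality, $\|La/\delta\|\le C(1+\|h\|)$, while $\|La\|\le C$. The same holds for $Lb$. Using \eqref{34} in the sector $m+1$, and then H\"older's inequality,
$$\|\delta^{3/4}Lh\|\le C\big(1+\|\delta^{1/4}h\|+\|\delta^{-3/4}La\|+\|\delta^{-3/4}Lb\|\big)\le C(1+\|h\|)^{3/4}.$$
On the other hand, $LY_\ell^m=\sqrt{(\ell-m)(\ell+m+1)}\,Y_\ell^{m+1}$, and therefore $\|h\|\le C(\|\delta^{3/4}Lh\|+\|\delta h\|)$. It follows that $\|h\|\le C$. Along a subsequence, $h$ converges weakly in $\HH$, and $(a,b)$ converges strongly in $X$ by \eqref{system}. The limit is a nontrivial solution of \eqref{system} with $z=s$. Eigenpairs from different sectors are linearly independent.
\end{proof}

\section{Conclusions}
In the plane, the sign condition on the contrast can be traded for a null set of background indices. Outside that set, every bounded index has discrete transmission eigenvalues and a limiting absorption spectrum with Weyl asymptotics. This spectrum homogenizes in measure, and for periodic media it does so at the rate known for contrasts of one sign. In three dimensions the discreteness theory survives for composites, but not for all bounded indices, and fine layers can create real eigenvalues which the homogenized medium does not have.

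Several questions are not settled here. We make no claim about the exceptional values of $s$, and we do not identify which resonances are eigenvalues when the Fredholm property fails. Case (B) does not include contrasts that pass continuously through zero on the boundary. Finally, the media in Theorem \ref{thm:counter}(i) are only locally periodic, and we do not know whether additional eigenvalues persist in measure for the lattice periodic media of Theorem \ref{thm:3d}.

\section{Appendix: Technical Lemmas}
\subsection{An integral estimate for functions of bounded variation}
\begin{lemma}\label{lem:BV}
Let $D\subset\R^3$ be smooth. For small $t$, with $C$ depending only on $D$,
$$\int_{D_t}\int_D\frac{\delta(y)^2|n(x)-n(y)|}{(\delta(x)+\delta(y)+|x-y|)^6}\,dx\,dy\le C\big(\|n\|_\infty+|\nabla n|(D_{2t})\big).$$
\end{lemma}
\begin{proof}
The region $|x-y|\ge t$ contributes at most $C\|n\|_\infty t^{-3}\int_{D_t}\delta^2\le C\|n\|_\infty$. For the rest we use finitely many boundary normal charts. In each, $x$ and $y$ lie in the product of a disk with $(0,2t)$, and $\delta$ is the third coordinate. By strict approximation in $BV$ and Fatou's lemma, we may take $n$ smooth. With $\xi=x-y$ and $\zeta=y+\theta\xi$,
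$$|n(x)-n(y)|\le|\xi|\int_0^1|\nabla n(\zeta)|\,d\theta.$$
Put $R=\zeta_3+|\xi|$. The denominator is at least $cR^6$, and $y_3\le\min(R,\zeta_3/(1-\theta))$ because $x_3>0$. Change variables from $(x,y)$ to $(\xi,\zeta)$. Since $\int_0^1\min(R,\zeta_3/(1-\theta))^2d\theta\le2\zeta_3R$, the integral is at most
$$C\int|\nabla n(\zeta)|\int_{\R^3}\frac{\zeta_3|\xi|}{(\zeta_3+|\xi|)^5}\,d\xi\,d\zeta .$$
The inner integral is a finite constant.
\end{proof}

\subsection{Oscillating multipliers}
\begin{lemma}\label{lem:osc}
Let $\partial D$ be $C^\infty$. Then $P$ is bounded on $H^1(D)$. For $g,g'\in H^1(D)$ and $a\in H^1_0(D)$,
\begin{gather}
\Big|\int_D\widetilde n_\epsilon gg'\Big|\le C\epsilon\|g\|_{H^1}\|g'\|_{H^1},\label{osc1}\\
\|P(\widetilde n_\epsilon a)\|\le C\epsilon\|\nabla a\|,\qquad \|P(\widetilde n_\epsilon g)\|^2\le C\epsilon\|g\|\,\|g\|_{H^1},\label{osc2}\\
\|P(\widetilde n_\epsilon P_y)\|^2\le C\delta(y)^{-d}\min(1,\epsilon/\delta(y)).\label{osc3}
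\end{gather}
\end{lemma}
\begin{proof}
We have $Pg=g-\Delta u$, where $u\in H^2_0(D)$ solves $\Delta^2u=\Delta g\in H^{-1}(D)$. Elliptic regularity gives $\|u\|_{H^3}\le C\|g\|_{H^1}$, so $P$ is bounded on $H^1(D)$.

As in \cite{CM}, let $\beta$ be a periodic solution of $\Delta\beta=n-\overline n$. Its gradient is continuous, and $\widetilde n_\epsilon=\epsilon\operatorname{div}[(\nabla\beta)(x/\epsilon)]$. The divergence theorem and the trace inequality give \eqref{osc1}.

Let $h\in\HH$, and recall the Caccioppoli inequality $\|\delta\nabla h\|\le C\|h\|$. Split $\int\widetilde n_\epsilon g\overline h$ using a cutoff that vanishes on $D_\epsilon$, equals one outside $D_{2\epsilon}$, and has gradient $O(1/\epsilon)$. Integrating by parts in the interior piece and taking the supremum over unit $h$, we get
$$\|P(\widetilde n_\epsilon g)\|\le C\|\min(1,\epsilon/\delta)g\|+C\epsilon\|\nabla g\|.$$
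Hardy's inequality now gives the first part of \eqref{osc2}. The second part is trivial if $\epsilon\|g\|_{H^1}\ge\|g\|$. Otherwise it follows from the last display and the trace inequality $\int_{\{\delta=t\}}|g|^2\le C\|g\|\,\|g\|_{H^1}$, which is uniform for small $t$. Finally, $P_y=P\varphi_y$ gives $\|P_y\|_{H^1}\le C\delta(y)^{-1-d/2}$, and \eqref{osc3} follows.
\end{proof}

\subsection{A perturbation lemma}
\begin{lemma}\label{lem:weyl}
Let $K_0\ge0$ be compact, and suppose that the number of its characteristic values up to $R$ is asymptotic to $cR^{d/2}$, with $c>0$. Suppose that $K-K_0\in\Sch_{q/2}$, where $1<q<d$. Then the characteristic values $\tau_j$ of $K$ satisfy $\#\{j:|\tau_j|\le R\}\sim cR^{d/2}$ and $\sum_j|\im\tau_j^{-1/2}|^q<\infty$.
\end{lemma}
\begin{proof}
Write $K-K_0=E_1E_2$ with $E_1,E_2\in\Sch_q$, and let
$$\mathbb L=\begin{pmatrix}0&K_0^{1/2}&E_1\\K_0^{1/2}&0&0\\E_2&0&0\end{pmatrix}.$$
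Let $\mathbb L_0$ be the self-adjoint operator obtained by omitting $E_1$ and $E_2$. The operator $\mathbb L$ is similar to $-\mathbb L$. Its square has two diagonal blocks, namely $K$ and the product of the same two factors in the opposite order. Hence the nonzero eigenvalues $\lambda_i$ of $\mathbb L$ are the numbers $\pm\tau_j^{-1/2}$, with multiplicity.

By the Schur--West decomposition \cite{GK1,We}, there is an orthonormal system $f_i$ with $(\mathbb Lf_i,f_i)=\lambda_i$ such that $\mathbb L=N+V$, where $N=\sum\lambda_i(\cdot,f_i)f_i$ and $V$ is compact and quasinilpotent. Since $\im\mathbb L\in\Sch_q$, its diagonal entries satisfy $\sum|\im\lambda_i|^q<\infty$. This is the second claim, and it also gives $\im V\in\Sch_q$.

Matsaev's theorem \cite[Chapter III, Section 6]{GK2} states that a compact quasinilpotent operator whose imaginary part lies in $\Sch_q$, $1<q<\infty$, itself lies in $\Sch_q$. Thus $N-\mathbb L_0\in\Sch_q$, and its singular values are $o(i^{-1/d})$. By Ky Fan's inequality, $\sigma_i(N)\sim\sigma_i(\mathbb L_0)$. The singular values of $N$ are the numbers $|\tau_j|^{-1/2}$ and those of $\mathbb L_0$ are the eigenvalues of $K_0^{1/2}$, each taken twice. This proves the first claim.
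\end{proof}

\end{document}
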